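# A short proof of the mixed Christoffel–Minkowski theorem for bodies of revolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brauner, Hofstätter and Ortega-Moreno characterized the mixed area measures $S(K^{[i]},C_1,\dots,C_{n-1-i};\cdot)$ of coaxial convex bodies of revolution, with the $C_j$ prescribed and no regularity assumed. We prove their theorem by one-variable calculus. The boundary of the solution is given by one integral, and its boundedness follows from one pointwise inequality. The proof allows apices, flat faces and vertical segments, and it shows that two of the original conditions are redundant.

## 1. Introduction

### The theorem

Let $n\ge3$ and $N=n-1$, and let $\kappa$ be the volume of the unit ball of $\mathbb R^N$. Write points of $\mathbb R^n$ as $(y,z)\in\mathbb R^N\times\mathbb R$. A *body of revolution* is a non-empty compact convex set invariant under rotations about the vertical axis $\mathbb Re_n$. Points count as segments.

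For $-1<t<1$ put $u_t=\sqrt{1-t^2}\,e_1+te_n$. For a body of revolution $K$ with support function $h_K$, put

$$\bar h_K(t)=h_K(u_t),\qquad R_K(t)=\sqrt{1-t^2}\,\big(\bar h_K(t)-t\,\partial_+\bar h_K(t)\big).$$

Let $\ell_K$ be the maximal length of a vertical segment in $\partial K$. Note that $R_K(0)=h_K(e_1)$ is positive exactly when $K$ is not a segment.

Fix $1\le i<N$, put $m=N-i$, and fix bodies of revolution $C_1,\dots,C_m$, none of them a segment. Set

$$Q=\prod_{j=1}^m R_{C_j},\qquad \Lambda=\sum_{j=1}^m\frac{\ell_{C_j}}{R_{C_j}(0)}.$$

The interior of $\{Q>0\}$ is an interval $I=(a_-,a_+)$ containing $0$. There is a unique signed Radon measure $\nu$ on $I$ with

$$d(1/Q)=-t\,\nu(dt),\qquad \nu(\{0\})=0.$$

Both facts are verified below. We write $Q(t^\pm)$ for one-sided limits, and put $Q(t^\times)=Q(t^+)$ for $t\ge0$ and $Q(t^\times)=Q(t^-)$ for $t<0$. Let $J_t=[t,1]$ for $t\ge0$ and $J_t=[-1,t]$ for $t<0$.

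Measures on $\mathbb S^{n-1}$ are finite, non-negative Borel measures. Such a measure $\mu$ is *centered* if $\int u\,\mu(du)=0$, and *zonal* if it is invariant under rotations about the axis. Its image on $[-1,1]$ under $u\mapsto\langle u,e_n\rangle$ is denoted by $\bar\mu$.

**Theorem.** *Let $\mu$ be a centered zonal measure. There is a body of revolution $K$, not a segment, with*

$$\mu=S(K^{[i]},C_1,\dots,C_m;\cdot)$$

*if and only if the following hold.*

- **(i)** *$\bar\mu$ is supported in $[a_-,a_+]$.*
- **(ii)** *$\bar\mu$ is not concentrated on $\{0\}$.*
- **(iii)** *The signed Radon measure on $I$ given by*
$$\sigma(dt)=\frac{\bar\mu(dt)}{Q(t^\times)}+\Big(\int_{J_t}|s|\,\bar\mu(ds)\Big)\nu(dt)$$
*is non-negative and finite.*
- **(iv)** *The limits $\displaystyle\lim_{t\uparrow a_+}\frac{\bar\mu([t,1])}{Q(t^-)}$ and $\displaystyle\lim_{t\downarrow a_-}\frac{\bar\mu([-1,t])}{Q(t^+)}$ exist and are finite.*
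- **(v)** *$\displaystyle\bar\mu(\{0\})\ge\Lambda\int_{(0,1]}s\,\bar\mu(ds)$.*

*Moreover, (iv) and the finiteness in (iii) follow from (i) and $\sigma\ge0$.*

Apart from the last sentence, this is Theorem 6.11 of [1]. The case $C_1=\dots=C_m$ is the main result of that paper, Theorem A. There the integral in (iii) is written as the oriented integral $\int_{[t,\operatorname{sgn}t]}s\,\bar\mu(ds)$.

The values used at jumps of $Q$ matter. In (iii) we use $Q(t^\times)$, as in Theorem A of [1]. In (iv), [1] writes $Q(t)$ in both denominators. This differs from our version only at jumps of $Q$ in $(0,a_+)$, and Remark 1 shows that the condition need not be necessary if it is read literally at those points. Our proof of sufficiency does not use (iv), so it covers either reading.

### Earlier proofs

Firey [2] treated the case $C_j=B^n$ under regularity assumptions.

The general theorem is due to Brauner, Hofstätter and Ortega-Moreno [1]. They first solve the problem when all $C_j$ are disks, using Minkowski's existence theorem and a Kubota-type formula from [3]. They then pass to general $C_j$ by means of a Klain-type theorem for zonal valuations, mixed spherical projections, and a family of integral operators with their inverses and adjoints.

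The simplest earlier approach I know is that of Mussnig and Ulivelli [4]. For $C_j=B^n$ they characterize solvability by the monotonicity of normalized first moments of $\mu$ over caps, and they give the support function of the solution. They also explain how their method extends to a large class of mixed area measures. They avoid Minkowski's theorem by solving radial mixed Monge–Ampère equations on $\mathbb R^N$ and assembling the body from two solutions, drawing on convex conjugation and the Kubota-type formulas of [3].

### What is new

The monotone quotient of cap moments used below is the idea of [4]. The product formula in Lemma 1 appears in other forms in [1, Corollary 3.9] and [4, Lemma 3.1]. No result of those papers is assumed here. The contribution is a direct route to the whole theorem.

1. The product formula is the fundamental theorem of calculus along one meridian. One computation covers both hemispheres, the poles and the equator.
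2. Formula (5) gives the boundary of the solution. It is visibly convex, and it is verified by maximizing an integrand pointwise. No auxiliary equation is solved.
3. Boundedness follows from inequality (7), which eliminates both the reference bodies and the exponent $i$. Reference bodies with apices need no separate treatment.
4. The product rule identifies (iii) with the monotonicity condition and gives the redundancy statement.

We use no valuations, Monge–Ampère measures, integral geometry or existence theorems. The results of [1] on valuations and on non-symmetric $K$ are neither needed nor reproved.

## 2. Preliminaries

We use the following textbook facts.

- The mixed area measure $S(K_1,\dots,K_N;\cdot)$ is a centered measure. It is symmetric, rotation equivariant, and Minkowski linear in each body. If $K$ has interior points, then $S(K^{[N]};\cdot)$ is the image of surface area on $\partial K$ under the outer unit normal [5, §§4.2, 5.1].
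- The face $F(K,u)$ of $K$ with outer normal $u$ is Minkowski linear in $K$. The one-sided derivative of $h_K$ at $u$ in direction $v$ is $\max_{P\in F(K,u)}\langle P,v\rangle$ [5, §1.7].
- Right-continuous functions of locally bounded variation satisfy the product rule $d(fg)=f(t^+)\,dg+g(t^-)\,df$.

Call a function on an interval around $0$ *unimodal* if it is non-negative, non-decreasing for $t\le0$, and non-increasing for $t\ge0$.

**Radii.** Let $K$ be a body of revolution. By symmetry, $F(K,u_t)$ lies in the half-plane $\{xe_1+ze_n:x\ge0\}$. It is therefore a point or a segment parallel to $\dot u_t=du_t/dt$. It is a point for all but countably many $t$, because a planar convex body has at most countably many edges.

Let $P$ be the upper endpoint of this face. Then $\bar h_K(t)=\langle P,u_t\rangle$ and $\partial_+\bar h_K(t)=\langle P,\dot u_t\rangle$. Since $\sqrt{1-t^2}\,(u_t-t\dot u_t)=e_1$, we obtain, as in [1, Lemma 3.3],

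$$R_K(t)=\text{distance from the axis to the upper endpoint of }F(K,u_t).\tag{1}$$

Also, $\ell_K$ is the length of $F(K,e_1)$. Thus both $R_K$ and $\ell_K$ are Minkowski linear in $K$.

**Moments.** For a centered zonal measure $\mu$ and $-1<t<1$, put

$$M_\mu(t)=\int_{(t,1]}s\,\bar\mu(ds)=-\int_{[-1,t]}s\,\bar\mu(ds).\tag{2}$$

This function is unimodal, right-continuous, and continuous at $0$. It satisfies $dM_\mu=-t\,\bar\mu(dt)$, and its limits at $\pm1$ are $\bar\mu(\{\pm1\})$.

Hence $M_\mu$ and $\bar\mu(\{0\})$ determine $\bar\mu$. They also determine $\mu$, as one sees by averaging test functions over rotations about the axis.

## 3. From bodies to measures

**Lemma 1.** *Let $K_1,\dots,K_N$ be bodies of revolution and $\mu=S(K_1,\dots,K_N;\cdot)$. Then*

$$M_\mu=\kappa\prod_{j=1}^N R_{K_j},\qquad \bar\mu(\{0\})=\kappa\sum_{j=1}^N\ell_{K_j}\prod_{k\ne j}R_{K_k}(0).\tag{3}$$

*Proof.* All four expressions are symmetric and Minkowski linear in each body. By polarization we may take $K_1=\dots=K_N=K$. We may also assume that $K$ has interior points, since for $K+\varepsilon B^n$ all four are polynomials in $\varepsilon\ge0$.

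Parametrize the meridian of $\partial K$ by arc length, from the bottom pole to the top pole, as $x(s)e_1+z(s)e_n$ with $0\le s\le L$ and $x\ge0$. By convexity,

$$(x',z')=(-\sin\theta,\cos\theta)\quad\text{a.e.},$$

where $\theta:[0,L]\to[-\pi/2,\pi/2]$ is non-decreasing. The last coordinate of the outer normal is $\sin\theta=-x'$. The area element of $\partial K$, integrated over a parallel, is $N\kappa\,x^{N-1}ds$.

Write $t=\sin\alpha$ with $|\alpha|<\pi/2$, and let $s_t=\sup\{s:\theta(s)\le\alpha\}$, where $\sup\emptyset=0$. Since $x(L)=0$,

$$M_\mu(t)=\int_{s_t}^L(-x')\,N\kappa\,x^{N-1}\,ds=\kappa\,x(s_t)^N.$$

The function $x(s)\cos\alpha+z(s)\sin\alpha$ has derivative $\sin(\alpha-\theta(s))$, so $s_t$ is its last maximum point. Hence $x(s_t)=R_K(t)$ by (1), which proves the first identity.

Finally, $\theta=0$ on an interval of length $\ell_K$, on which $x=R_K(0)$. So $\bar\mu(\{0\})=N\kappa R_K(0)^{N-1}\ell_K$. ∎

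In particular, $\kappa R_K^N$ has the form (2). Thus $R_K$ is unimodal, right-continuous, and continuous at $0$. The same holds for $Q$, and $Q(0)>0$. This justifies the description of $I$ in Section 1.

## 4. A body with prescribed radii

**Lemma 2.** *Let $r$ be unimodal on $(-1,1)$, let $\rho=r(0)$, and let $\ell\ge0$. For $p>0$ put $\tau(p)=(1+p^2)^{-1/2}$ and $r_\pm(p)=r(\pm\tau(p))$. Suppose that, for both signs,*

$$\int_0^\infty\big(\rho-r_\pm(p)\big)\,dp<\infty.\tag{4}$$

*Define*

$$\begin{aligned}f_\pm(x)&=\int_0^\infty\big(\rho-\max\{x,r_\pm(p)\}\big)\,dp\qquad(0\le x\le\rho),\\ K&=\big\{(y,z):\ |y|\le\rho,\ \ -f_-(|y|)\le z\le\ell+f_+(|y|)\big\}.\end{aligned}\tag{5}$$

*Then $K$ is a body of revolution with $R_K(0)=\rho$ and $\ell_K=\ell$, and $R_K=r$ outside a countable set.*

*Proof.* As functions of $x$, the integrands are continuous, concave and non-increasing, and they vanish at $\rho$. By (4) and dominated convergence, the same is true of $f_\pm$. So $K$ is compact and convex, with $R_K(0)=\rho$ and $\ell_K=\ell$.

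Fix $q>0$ and $t=\pm\tau(q)$. Then $u_t$ is a positive multiple of $qe_1\pm e_n$. The distances from the axis of the points of $F(K,u_t)$ are therefore the maximizers of

$$qx+f_\pm(x)=\int_0^q\big(\rho+\min\{0,x-r_\pm(p)\}\big)\,dp+\int_q^\infty\big(\rho-\max\{x,r_\pm(p)\}\big)\,dp.$$

Since $r_\pm$ is non-decreasing, the choice $x=r_\pm(q)=r(t)$ maximizes each integrand at every $p$ in its range. By (1), $R_K(t)=r(t)$ whenever $F(K,u_t)$ is a point. This is so for all but countably many $t$. ∎

## 5. Proof of the theorem

Write $M=M_\mu$, and put $G=M/Q$ on $I$. By (2), condition (i) says that $M=0$ outside $[a_-,a_+]$, and (ii) says that $M(0)>0$. Condition (v) reads $\bar\mu(\{0\})\ge\Lambda M(0)$.

### Step 1. A solution exists if and only if (i), (ii) and (v) hold and $G$ is unimodal.

Recall that $M$ and $\bar\mu(\{0\})$ determine $\mu$. By Lemma 1, a body of revolution $K$ with $R_K(0)>0$ is therefore a solution if and only if

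$$M=\kappa R_K^{\,i}\,Q\qquad\text{and}\qquad\bar\mu(\{0\})=M(0)\Big(\frac{i\,\ell_K}{R_K(0)}+\Lambda\Big).\tag{6}$$

*Necessity.* The first equation gives (i) and (ii), and shows that $G=\kappa R_K^{\,i}$ is unimodal. The second gives (v), since $\ell_K\ge0$.

*Sufficiency.* Put $r=(G/\kappa)^{1/i}$ on $I$ and $r=0$ on $(-1,1)\setminus I$. Then $r$ is unimodal, and $\rho=r(0)>0$ by (ii). By (v),

$$\ell:=\frac\rho i\Big(\frac{\bar\mu(\{0\})}{M(0)}-\Lambda\Big)\ge0.$$

By (i), $M=\kappa r^iQ$ except possibly at $a_\pm$. Since $r\le\rho$ and $Q\le Q(0)$, we get

$$\frac{M(t)}{M(0)}=\Big(\frac{r(t)}\rho\Big)^{i}\,\frac{Q(t)}{Q(0)}\le\frac{r(t)}\rho\qquad(t\ne a_\pm).\tag{7}$$

Now use (7), then (2) with $\tau(p)\le1/p$, and then Tonelli's theorem:

$$\begin{aligned}\frac{M(0)}\rho\int_0^\infty\big(\rho-r_\pm(p)\big)\,dp&\le\int_0^\infty\big(M(0)-M(\pm\tau(p))\big)\,dp\\&\le\int_0^\infty\!\!\int_{0<|s|\le1/p}|s|\,\bar\mu(ds)\,dp\ \le\ \mu(\mathbb S^{n-1}).\end{aligned}$$

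So (4) holds, and Lemma 2 gives a body $K$ with $R_K(0)=\rho>0$ and $\ell_K=\ell$. It satisfies the first equation in (6) outside a countable set, hence everywhere by right-continuity. It satisfies the second by the choice of $\ell$. Thus $K$ is a solution.

### Step 2. $G$ is unimodal if and only if $\sigma\ge0$.

We first check that $\nu$ exists. The horizontal unit disk $D$ has $R_D=1$. For $\eta=S(D^{[i]},C_1,\dots,C_m;\cdot)$, Lemma 1 gives $\kappa Q=M_\eta$, so $\kappa\,dQ=-t\,\bar\eta(dt)$. The product rule applied to $Q\cdot(1/Q)=1$ shows that

$$\nu(dt)=-\frac{\mathbf 1_{\{t\ne0\}}\,\bar\eta(dt)}{\kappa\,Q(t^-)Q(t^+)}$$

is the required Radon measure on $I$. In particular, $\sigma$ is a signed Radon measure on $I$.

Next apply the product rule to $G=M\cdot(1/Q)$, in the forms

$$dG=\frac{dM}{Q(t^+)}+M(t^-)\,d(1/Q)\quad(t>0),\qquad dG=\frac{dM}{Q(t^-)}+M(t^+)\,d(1/Q)\quad(t<0).$$

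By (2), the coefficient of $d(1/Q)$ is $\int_{J_t}|s|\,\bar\mu(ds)$ in both cases. Substitute $dM=-t\,\bar\mu(dt)$ and $d(1/Q)=-t\,\nu(dt)$. Since $G$ is continuous at $0$, we obtain

$$dG=-t\,\sigma(dt)\quad\text{on }I.\tag{8}$$

So $G$ is unimodal exactly when $\sigma\ge0$ on $I\setminus\{0\}$. The remaining mass $\sigma(\{0\})=\bar\mu(\{0\})/Q(0)$ is always non-negative.

### Step 3. If (i) holds and $\sigma\ge0$, then $\sigma$ is finite and (iv) holds.

As a Radon measure, $\sigma$ is finite near $0$. By (8) and $G\ge0$, we have $\int_I|t|\,\sigma(dt)\le2G(0)$. So $\sigma$ is finite.

For $0<t<a_+$, condition (i) gives $t\,\bar\mu([t,1])\le M(t^-)\le a_+\,\bar\mu([t,1])$. Equivalently,

$$\frac{G(t^-)}{a_+}\le\frac{\bar\mu([t,1])}{Q(t^-)}\le\frac{G(t^-)}t.\tag{9}$$

In the same way, for $a_-<t<0$,

$$\frac{G(t^+)}{|a_-|}\le\frac{\bar\mu([-1,t])}{Q(t^+)}\le\frac{G(t^+)}{|t|}.$$

The unimodal function $G$ has finite limits at both ends of $I$, so (iv) follows.

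Steps 1–3 together prove the theorem. ∎

## 6. Two remarks

**Remark 1 (the one-sided limit in (iv) is needed).** Put $t_k=1-2^{-k}$ for $k\ge1$. Let $r=1$ on $(-1,t_1)$ and $r=2^{-k}$ on $[t_k,t_{k+1})$. Condition (4) holds because $r$ is constant near $0$. Lemma 2 and right-continuity give a body of revolution $C$ with $R_C=r$.

Take all $C_j=C$ and $\mu=S(D^{[i]},C^{[m]};\cdot)$, so that $D$ is a solution. Then $a_+=1$ and $G\equiv\kappa$. By (9), $\bar\mu([t,1])/Q(t^-)\to\kappa$ as $t\uparrow1$. But $Q(t^-)/Q(t)$ equals $2^m$ at every $t_k$ and equals $1$ elsewhere. Hence $\bar\mu([t,1])/Q(t)$ has no limit. A closed cap must be paired with the larger one-sided value of $Q$, or the limit must be taken through continuity points of $Q$.

**Remark 2 (all solutions).** By (6), the solutions among bodies of revolution are exactly those with $R_K=r$ on $I$ and $\ell_K=\ell$, where $r$ and $\ell$ are as in Step 1. This recovers the uniqueness up to vertical translation when $I=(-1,1)$, which is also noted in [1].

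Indeed, for two solutions $K$ and $K'$, the locally Lipschitz function $g=\bar h_K-\bar h_{K'}$ then satisfies $g=tg'$ almost everywhere. So $g(t)=c_\pm t$ for $\pm t>0$. The jump of the derivative of $\bar h_K$ at $0$ is $\ell_K$, so $c_+-c_-=\ell_K-\ell_{K'}=0$. Hence $K=K'+c_+e_n$.
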